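\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{conv}{{\sc Convention}}
\numberwithin{equation}{thm}

\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Ker{\operatorname{Ker}}
\def\res{\operatorname{res}}
\def\add{\operatorname{add}}
\def\NF{\operatorname{NF}}
\def\step{\operatorname{step}}
\def\s{\operatorname{s}}
\def\pd{\operatorname{pd}}
\def\Supp{\operatorname{Supp}}
\def\Spec{\operatorname{Spec}}
\def\Sing{\operatorname{Sing}}
\def\height{\operatorname{ht}}
\def\m{\mathfrak m}
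\def\p{\mathfrak p}
\def\R{\mathcal R}
\def\Db{\mathsf{D}^{\mathrm b}}
\def\Ds{\mathsf{D}^{\mathrm{sg}}}
\def\lten{\otimes^{\mathbf L}}

\begin{document}

\title[Optimal step bounds in resolving closures]{Optimal step bounds for building modules which are free on the punctured spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{resolving closure, nonfree locus, perfect module, complete intersection, singularity category}
\subjclass[2020]{13C60, 13D09, 13C14}

\begin{abstract}
Let $X$ be a nonfree finitely generated module over a commutative noetherian local ring, and let $d$ be the dimension of its nonfree locus.
Takahashi proved that a nonfree module which is free on the punctured spectrum can be built from $X$ in $2d$ steps, by extensions and kernels of epimorphisms.
We show that the optimal bound is $d$.
For every $d$ it is attained over a regular local ring, and also by a maximal Cohen-Macaulay module over a complete intersection of dimension $d$.
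We find the exact number of steps for every perfect module.
For maximal Cohen-Macaulay modules, the optimal bound over hypersurfaces is $\lceil\log_2(d+1)\rceil$, and we determine the optimal bound over complete intersections of each codimension up to an absolute additive constant.
\end{abstract}
\maketitle

\section{Introduction}

Resolving subcategories go back to the work of Auslander and Bridger \cite{AB}.
Let $(R,\m,k)$ be a commutative noetherian local ring and $X$ a finitely generated $R$-module.
The smallest resolving subcategory $\res X$ containing $X$ is obtained from $X$ and $R$ by repeatedly forming extensions, kernels of epimorphisms and direct summands.
Following the theory of levels of Avramov, Buchweitz, Iyengar and Miller \cite{ABIM}, Takahashi \cite{T1} attached to each $Y\in\res X$ the number $\step(X,Y)$ of rounds after which $Y$ appears; see Definition \ref{defstep}.

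Write $\NF(X)$ for the nonfree locus of $X$.
When $X$ is nonfree, we put
$$
\s(X)=\inf\{\step(X,Y)\mid \NF(Y)=\{\m\}\}.
$$
Thus $\s(X)$ is the cost of reaching a nonfree module which is free on the punctured spectrum.
The main theorem of \cite{T1} is the inequality
$$
\s(X)\le 2\dim\NF(X).
$$
The construction behind it was used by Dao and Takahashi \cite[Lemma 4.6]{DT}, and was extended to derived categories in \cite[\S5]{T2}.
An estimate for a related count, in which syzygies cost nothing, is given in \cite[Lemma 4.5]{T3}.
As far as we know, the optimal bound for $\s(X)$ has not been determined.
The purpose of this paper is to determine it.

Our first result removes the factor $2$, and shows that a single module $Y$ generates all the others.
It is a special case of Theorem \ref{upper}.

\begin{thma}
Let $X$ be a nonfree module over a local ring $R$.
Then there is a nonfree $R$-module $Y$ with the following properties:
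\begin{enumerate}[\rm(1)]
\item $\step(X,Y)\le\dim\NF(X)$;
\item $\res Y$ consists of exactly those modules in $\res X$ which are free on the punctured spectrum.
\end{enumerate}
In particular, $\s(X)\le\dim\NF(X)$.
\end{thma}

The inequality has a short proof, which uses the module version of the Koszul construction of \cite[\S5]{T2}.
The main work lies in deciding whether any other construction can do better.
The next result, proved as Theorem \ref{perfect}, shows that none can, whatever the value of $\dim\NF(X)$.

\begin{thmb}
Let $X$ be a nonfree perfect module over a local ring $R$.
Then
$$
\s(X)=\min\{\pd_RX,\ \dim\NF(X)\}.
$$
In particular, if $R=k[[x_1,\dots,x_{2d}]]$ and $X=R/(x_1,\dots,x_d)$ with $d\ge1$, then $\s(X)=\dim\NF(X)=d$.
\end{thmb}

The applications in \cite{T1} concern maximal Cohen-Macaulay modules and totally reflexive modules, about which Theorem B says nothing.
For integers $c,d\ge1$, let $\s(c,d)$ be the supremum of $\s(X)$ over all maximal Cohen-Macaulay modules $X$ with $\dim\NF(X)=d$ over all complete intersections of codimension $c$.
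The following will be obtained in Corollary \ref{final}.

\begin{thmc}
Put $\lambda(c,d)=\min\bigl\{d,\ \max\{c,\lceil\log_2(d+1)\rceil\}\bigr\}$.
Then
$$
\lambda(c,d)\le\s(c,d)\le\lambda(c,d)+6.
$$
Moreover, $\s(1,d)=\lceil\log_2(d+1)\rceil$, and $\s(c,d)=d$ whenever $c\ge d$.
\end{thmc}

Hence Theorem A remains optimal for maximal Cohen-Macaulay modules and for totally reflexive modules, although for such modules over complete intersections of a fixed codimension the true growth is logarithmic.
For $1<c<d$ we determine $\s(c,d)$ only up to the stated constant.

\begin{conv}
Rings are commutative and noetherian.
Modules, other than differential graded (dg) modules, are finitely generated.
Subcategories are full and closed under isomorphisms, and $\add$ denotes closure under finite direct sums and direct summands.
Complexes are graded cohomologically, so that a module $X$ placed in degree $i$ is $X[-i]$.
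A {\em complete intersection of codimension $c$} is a quotient of a regular local ring $(Q,\mathfrak n)$ by a regular sequence of length $c$ in $\mathfrak n^2$.
Our reference for commutative algebra is \cite{BH}.
\end{conv}

\section{Foundations}

In this section, we recall how steps are counted, and translate the count into the language of triangulated categories.
A subcategory of modules is {\em resolving} if it contains the projective modules and is closed under direct summands, extensions and kernels of epimorphisms.

\begin{dfn}[\cite{T1}]\label{defstep}
Let $X$ be an $R$-module.
\begin{enumerate}[(1)]
\item
Put $\res^0X=\add(X\oplus R)$.
For $n\ge1$, apply $\add$ to the class of modules $Y$ which fit into an exact sequence
$$
0\to A\to Y\to B\to0\quad\text{or}\quad 0\to Y\to A\to B\to0
$$
with $A,B\in\res^{n-1}X$, and call the result $\res^nX$.
These subcategories form an ascending chain with union $\res X$.
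\item
Put $\step(X,Y)=\inf\{n\mid Y\in\res^nX\}$.
\item
The {\em nonfree locus} $\NF(X)$ is the closed set of primes $\p$ such that $X_\p$ is not free over $R_\p$.
\end{enumerate}
\end{dfn}

We shall use the New Intersection Theorem \cite{Ro}: if a complex $0\to F_n\to\cdots\to F_0\to0$ of free modules over a local ring $R$ has nonzero homology of finite length, then $n\ge\dim R$.

For subcategories $\mathcal A,\mathcal B$ of a triangulated category, $\mathcal A*\mathcal B$ consists of the objects $E$ lying in an exact triangle $A\to E\to B\to A[1]$ with $A\in\mathcal A$ and $B\in\mathcal B$.
This operation is associative.

\begin{dfn}
Let $X$ be an object of a triangulated category $\mathcal T$.
Define $\R^n=\res_{\mathcal T}^nX$ by
$$
\R^0=\add X,\qquad
\R^n=\add\bigl((\R^{n-1}*\R^{n-1})\cup(\R^{n-1}[-1]*\R^{n-1})\bigr).
$$
We also write $\langle a_1,\dots,a_p\rangle=\add X[-a_1]*\cdots*\add X[-a_p]$, and $\Hom^*(U,V)=\bigoplus_i\Hom_{\mathcal T}(U,V[i])$.
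\end{dfn}

All these subcategories contain $0$, so deleting factors from a product gives a subcategory of that product.
The last assertion below is a form of the well-known ghost lemma; cf.\ \cite[Lemma 3.2]{BIKO}.

\begin{lem}\label{count}
The following hold.
\begin{enumerate}[\rm(1)]
\item A $*$-product of at most $2^a$ copies of $\R^n$ is contained in $\R^{n+a}$.
\item $\R^0*\R^1*\cdots*\R^n\subseteq\R^{n+1}$.
\item $\langle n,n-1,\dots,0\rangle\subseteq\R^n$.
\item $\langle1,0,1,0,\dots,1,0\rangle\subseteq\R^n$ if there are $2^n$ entries, where $n\ge1$.
\item Let $f$ be a composite of $2^n$ morphisms, each of which is sent to zero by $\Hom^*(X,-)$.
Then $\Hom^*(Y,f)=0$ for all $Y\in\R^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertions (1) and (2) follow by induction from $\R^n*\R^n\subseteq\R^{n+1}$.
For (3), use $\langle n,\dots,0\rangle=\langle n-1,\dots,0\rangle[-1]*\R^0$.
Since $\langle1,0\rangle\subseteq\R^1$, assertion (4) follows from (1).
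Finally, if $\Hom^*(A,f)=0$ and $\Hom^*(B,g)=0$ for composable $f,g$, then $\Hom^*(E,gf)=0$ for any exact triangle $A\to E\to B\to A[1]$.
This gives (5) by induction.
\end{proof}

Let $\Db(R)$ be the bounded derived category of $R$-modules and $\Ds(R)$ its Verdier quotient by the perfect complexes.
Suppose that $R$ is Gorenstein local.
By a theorem of Buchweitz \cite{Bu}, the natural functor from the stable category of maximal Cohen-Macaulay modules to $\Ds(R)$ is a triangle equivalence.
For such modules $A,B$ one has $\Hom_{\Ds(R)}(B,A[i])=\Ext_R^i(B,A)$ for $i>0$, and $A[-1]$ is isomorphic to the syzygy $\Omega A$.

\begin{lem}\label{translate}
Let $X,Y$ be maximal Cohen-Macaulay modules over a Gorenstein local ring $R$.
Then $Y\in\res^nX$ if and only if $Y\in\res^n_{\Ds(R)}X$.
\end{lem}

\begin{proof}
Every module in $\res X$ is maximal Cohen-Macaulay, and short exact sequences give exact triangles.
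Conversely, let $A,B$ be maximal Cohen-Macaulay.
In $\Ds(R)$, a morphism $B\to A[1]$ is represented by an extension of $B$ by $A$, and a morphism $A\to B$ by a surjection $A\oplus R^a\to B$.
Moreover, $A$ is a direct summand of $B$ in $\Ds(R)$ if and only if the module $A$ is a direct summand of some $B\oplus R^a$.
The lemma follows by induction on $n$.
\end{proof}

\section{Cutting down nonfree loci}

In this section, we show that a nonfree locus can be intersected with a hypersurface in one step.
The ring $R$ need not be local here.

\begin{dfn}
Let $X$ be an $R$-module and $x\in R$.
Choose a surjection $\pi:P\to X$ with $P$ projective, and put
$$
X(x)=\Ker\bigl((x,\pi):X\oplus P\to X\bigr).
$$
\end{dfn}

Up to projective summands $X(x)$ does not depend on $\pi$: given another surjection $\pi':P'\to X$, the kernel of $(x,\pi,\pi')$ is isomorphic to $X(x)\oplus P'$.
Note that $X(x)$ is the pullback of $\pi$ along $-x$.
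So it is isomorphic to the pushout used in \cite[Proposition 4.2]{T1}, which is counted there as two steps.
For the derived version of (2) below, see \cite[\S5]{T2}.

\begin{prop}\label{cut}
The following hold.
\begin{enumerate}[\rm(1)]
\item $X(x)\in\res^1X$.
\item $\NF(X(x))=\NF(X)\cap V(x)$.
\item $\res X(x)=\{Z\in\res X\mid\NF(Z)\subseteq V(x)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The map $(x,\pi)$ is an epimorphism between modules in $\res^0X$.

(2) After localizing, we may assume that $(R,\m,k)$ is local, and have to decide when $X(x)$ is free.
It is free if $X$ is free or $x$ is a unit.
If $x\in\m$, then the exact sequence
$$
\Ext_R^1(X,k)\xrightarrow{x=0}\Ext_R^1(X,k)\to\Ext_R^1(X(x),k)
$$
shows that $X(x)$ is nonfree whenever $X$ is.

(3) The right-hand side is resolving and contains $X(x)$, so it contains $\mathcal Y:=\res X(x)$.
Conversely, let $Z$ belong to the right-hand side.
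By the horseshoe lemma, $M\mapsto M(x)$ preserves short exact sequences for suitable choices of $\pi$.
Hence the modules $M$ with $M(x)\in\mathcal Y$ form a resolving subcategory containing $X$, and so $Z(x)\in\mathcal Y$.

Take a surjection $\pi:P\to Z$ with $P$ projective, and for $y\in R$ put
$$
E=\{(z,p,p')\in Z\oplus P\oplus P\mid y(xz+\pi p)+\pi p'=0\}.
$$
The map $(z,p,p')\mapsto((z,yp+p'),p)$ is an isomorphism $E\to Z(xy)\oplus P$.
The map $(z,p,p')\mapsto(xz+\pi p,p')$ is a surjection $E\to Z(y)$ with kernel $Z(x)$.
It follows inductively that $Z(x^n)\in\mathcal Y$ for all $n\ge1$.
As $\NF(Z)\subseteq V(x)$, some $x^n$ annihilates $\Ext_R^1(Z,\Ker\pi)$.
Then the pullback sequence $0\to\Ker\pi\to Z(x^n)\to Z\to0$ splits, and $Z\in\mathcal Y$.
\end{proof}

Iterating this proposition sharpens both \cite[Theorem 4.3]{T1} and \cite[Theorem 5.5]{T1}.
Theorem A is the case $W=\{\m\}$ of the first assertion.

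\begin{thm}\label{upper}
Let $X$ be an $R$-module.
\begin{enumerate}[\rm(1)]
\item
Suppose that $R$ is local, and let $W$ be a nonempty closed subset of $\NF(X)$.
Then there is a module $Y$ such that $\step(X,Y)\le\dim\NF(X)$, $\NF(Y)=W$ and
$$
\res Y=\{Z\in\res X\mid\NF(Z)\subseteq W\}.
$$
\item
Write $\NF(X)=V(J)$, and let $\p\in\NF(X)$.
Then there is a module $Y$ such that $\step(X,Y)\le\height(\p/J)$ and $\p$ is a minimal element of $\NF(Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $d=\dim\NF(X)$ and $W_0=\NF(X)$, and write $W=V(I)$.
For $1\le i\le d$, choose $x_i\in I$ outside all those minimal elements of $W_{i-1}$ which are not in $W$, and put $W_i=W_{i-1}\cap V(x_i)$.
Every prime in $W_i\setminus W$ strictly contains a prime in $W_{i-1}\setminus W$.
So a prime in $W_d\setminus W$ would be the top of a chain of length $d$ in $\NF(X)$, and would equal $\m\in W$.
Hence $W_d=W$.
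By Proposition \ref{cut}, the module $Y=X(x_1)\cdots(x_d)$ has the required properties.

(2) With $h=\height(\p/J)$, choose $x_1,\dots,x_h$ such that $\p$ is minimal over $J+(x_1,\dots,x_h)$, and take $Y=X(x_1)\cdots(x_h)$.
\end{proof}

\section{Steps from perfect modules}

In this section, we compute $\s(X)$ for a perfect module $X$, that is, a nonzero module whose projective dimension equals its grade.
The ring $(R,\m,k)$ is local, and $(-)^*=\Hom_R(-,R)$.
The point is that the projective dimension of the dual module grows slowly during the first steps.

\begin{lem}\label{dual}
Let $X$ be perfect of projective dimension $g\ge1$.
Let $0\le n<g$ and $Y\in\res^nX$.
\begin{enumerate}[\rm(1)]
\item One has $\Ext_R^i(Y,R)=0$ for $0<i<g-n$.
\item If $n=0$, then $Y$ is the direct sum of a free module and a module whose dual is zero.
\item If $n\ge1$, then $\pd Y^*\le n-1$.
\end{enumerate}
\end{lem}

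\begin{proof}
We have $\Ext_R^i(X,R)=0$ for $i<g$, and (1) follows by induction from the long exact sequences.

For $Y\in\add(X\oplus R)$, the module $Y^*$ is free and the natural map $Y\to Y^{**}$ is surjective with kernel in $\add X$.
Indeed, this holds for $X$ and $R$, and passes to direct sums and summands.
This proves (2).

For (3), we may assume that $Y$ lies in one of the two sequences of Definition \ref{defstep}, with $A,B\in\res^{n-1}X$.
By (1) we have $\Ext_R^1(B,R)=0$, so we get an exact sequence
$$
0\to B^*\to Y^*\to A^*\to0\quad\text{or}\quad0\to B^*\to A^*\to Y^*\to0.
$$
For $n\ge2$ the induction hypothesis finishes the proof.
Let $n=1$, so that $A^*$ and $B^*$ are free.
In the first case $Y^*$ is free.
In the second case $A^{**}\to B^{**}$ is surjective, because $A\to B$ and $B\to B^{**}$ are.
Hence $B^*\to A^*$ is a split monomorphism, and again $Y^*$ is free.
\end{proof}

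We are ready to prove Theorem B.

\begin{thm}\label{perfect}
For a nonfree perfect $R$-module $X$ one has
$$
\s(X)=\min\{\pd X,\ \dim\NF(X)\}.
$$
\end{thm}

\begin{proof}
Put $g=\pd X$ and $d=\dim\NF(X)$.
Since $X$ has grade $g\ge1$, we have $\NF(X)=\Supp X$ and $g+d\le\dim R$.

Theorem \ref{upper} gives $\s(X)\le d$.
The module $Z=\Omega^{g-1}X$ lies in $\res^{g-1}X$ and has projective dimension one.
Choose generators $\xi_1,\dots,\xi_a$ of a maximal submodule of $\Ext_R^1(Z,R)\ne0$.
They define an extension $0\to R^a\to Z'\to Z\to0$ with $\Ext_R^1(Z',R)\cong k$.
As $\pd Z'\le1$, we get $\NF(Z')=\{\m\}$.
Thus $\s(X)\le g$.

For the opposite inequality, let $Y\in\res^nX$ satisfy $\NF(Y)=\{\m\}$, and suppose that $n<g$.
We have to show that $n\ge d$.
The modules of projective dimension at most $g$ form a resolving subcategory, so $Y$ has a free resolution $F$ of length at most $g$.
By Lemma \ref{dual}, the module $Y^*$ has a free resolution $G$ of length at most $n-1$; when $n=0$ we first remove a free summand from $Y$, and take $G=0$.
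Splicing gives a complex
$$
0\to G_{n-1}\to\cdots\to G_0\to F_0^*\to\cdots\to F_g^*\to0,
$$
whose homology is $\bigoplus_{i>0}\Ext_R^i(Y,R)$.
This has finite length, and is nonzero because $0<\pd Y<\infty$.
The New Intersection Theorem yields $g+n\ge\dim R\ge g+d$.
\end{proof}

\begin{ex}
Let $d\ge1$, and let $R$ be any Cohen-Macaulay local ring of dimension at least $2d$.
If $X$ is the quotient of $R$ by a regular sequence of length $\dim R-d$, then $\s(X)=\dim\NF(X)=d$.
\end{ex}

\section{Lower bounds over complete intersections}

In this section, we produce maximal Cohen-Macaulay modules which require many steps.
Fix a field $k$ and integers $c,d\ge1$.
For $q\ge1$ put
$$
S=k[[y_1,\dots,y_d]],\qquad R_q=S[t_1,\dots,t_c]/(t_1^{2^q},\dots,t_c^{2^q}).
$$
Then $R_q$ is a complete intersection of codimension $c$ and dimension $d$.
The $R_q$-module $S=R_q/(t_1,\dots,t_c)$ is maximal Cohen-Macaulay, and its nonfree locus is $\Spec R_q$.
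If $Y\in\res S$ is free on the punctured spectrum, then its stable endomorphism ring has finite length, so that the $y_i$ act nilpotently on $Y$ in $\Ds(R_q)$.

We start with the logarithmic bound.
Its proof adapts an argument of Bergh, Iyengar, Krause and Oppermann \cite[\S3]{BIKO}.

\begin{prop}\label{loglower}
Over each $R_q$ one has $\s(S)\ge\lceil\log_2(d+1)\rceil$.
\end{prop}

\begin{proof}
Let $Y\in\res^nS$ satisfy $\NF(Y)=\{\m\}$.
We work in $\Ds(R_q)$, and choose $a\ge1$ such that every $y_i^a$ acts as zero on $Y$.
Write $R_q=S\otimes_kA$ with $A=R_q/(y_1,\dots,y_d)$.
By flat base change,
$$
H:=\Hom^*(S,S)\cong S\otimes_k\Hom^*_{\Ds(A)}(k,k)
$$
is a direct sum of copies of $S$.
Put $S_i=S/(y_1^a,\dots,y_i^a)$, and consider the exact triangles
$$
S_{i-1}\xrightarrow{y_i^a}S_{i-1}\to S_i\xrightarrow{\delta_i}S_{i-1}[1]\qquad(1\le i\le d).
$$
Since $y_1^a,\dots,y_d^a$ is regular on $H$, induction gives $\Hom^*(S,\delta_i)=0$ and $\Hom^*(S,S_i)\cong H/(y_1^a,\dots,y_i^a)H$.
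On the other hand, each $\Hom^*(Y,\delta_i)$ is surjective by the choice of $a$.
If $2^n\le d$, then Lemma \ref{count}(5), applied to the composite $S_d\to S[d]$, forces $\Hom^*(Y,S)=0$.
As $Y$ is built from $S$, this implies $\Hom^*(Y,Y)=0$, and so $Y$ is free.
This contradiction shows that $2^n\ge d+1$.
\end{proof}

To get a linear bound, we shall lift a construction of $Y$ from $\Ds$ to $\Db$, where the New Intersection Theorem applies.
The obstructions lie in negative Tate cohomology, and we remove them by restricting scalars; for negative Tate cohomology over group algebras, compare \cite{BC}.

For $q\ge2$, the $S$-algebra map $R_{q-1}\to R_q$ with $t_i\mapsto t_i^2$ makes $R_q$ a free $R_{q-1}$-module of finite rank.
Restriction of scalars therefore gives $S$-linear exact functors
$$
\rho:\Db(R_q)\to\Db(R_{q-1}),\qquad\rho:\Ds(R_q)\to\Ds(R_{q-1}).
$$
They commute with the quotient functors, which we denote by $\alpha$, and $\rho S=S$.
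We omit the ring from $\Db$ and $\Ds$ when it is determined by the context.

\begin{lem}\label{restrict}
The following hold, where $q\ge2$ in {\rm(2)} and {\rm(3)}.
\begin{enumerate}[\rm(1)]
\item The map $\alpha:\Hom_{\Db(R_q)}(S,S[i])\to\Hom_{\Ds(R_q)}(S,S[i])$ is injective for all $i$ and bijective for $i\ge0$.
\item The functor $\rho$ annihilates $\Hom_{\Ds(R_q)}(S,S[-j])$ for $1\le j\le c$.
\item If $Y\in\Ds(R_q)$ and $\rho Y=0$, then $Y=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $N=2^q$ and $\tau=t_1\cdots t_c$.
The annihilator of $(t_1,\dots,t_c)$ in $R_q$ is $S\tau^{N-1}$.

(1) For $i>0$ both sides are $\Ext_{R_q}^i(S,S)$, and for $i<0$ the source is zero.
For $i=0$, the description of the annihilator shows that every composite $S\to R_q^a\to S$ is zero.

(2) Let $F$ be the free resolution of $S$ obtained by tensoring over $S$ its periodic resolutions over the rings $S[t_i]/(t_i^N)$.
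The module $F_n$ has a basis $v_a$, indexed by the $a\in\mathbb Z_{\ge0}^c$ with $|a|=\sum_i a_i=n$, and
$$
\partial v_a=\sum_{a_i>0}\pm t_i^{\nu(a_i)}v_{a-\epsilon_i}.
$$
Here $\epsilon_i$ is the $i$th unit vector, and $\nu$ takes the value $1$ on odd integers and $N-1$ on even ones.

A morphism $S\to S[-j]$ is represented by a homomorphism $g:S\to\partial F_j\subseteq F_{j-1}$.
The element $g(1)$ is an $S$-linear combination of the $\tau^{N-1}v_a$ with $|a|=j-1<c$.
For each such $a$ there is an $i$ with $a_i=0$.
The element $\partial\bigl((\prod_{l\ne i}t_l)\,v_{a+\epsilon_i}\bigr)$ is the sum of $\pm\tau v_a$ and terms each divisible by some $t_l^2$.
Multiplying it by $\tau^{N-2}$ thus gives $\pm\tau^{N-1}v_a$.
Consequently $g(1)=\tau^{N-2}z$ for some $z\in\partial F_j$.
It follows that $\rho g$ is the composite
$$
S\xrightarrow{\ 1\mapsto\tau^{N/2-1}\ }R_{q-1}\xrightarrow{\ 1\mapsto z\ }\rho(\partial F_j),
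$$
which is zero in $\Ds(R_{q-1})$.

(3) Put $B=R_q\otimes_{R_{q-1}}k=k[t_1,\dots,t_c]/(t_1^2,\dots,t_c^2)$, and let $K$ be the Koszul complex of $t_1,\dots,t_c$ on $B$.
The complex $Y\lten_{R_q}B\cong\rho Y\lten_{R_{q-1}}k$ has bounded cohomology, and hence so does $Y\lten_{R_q}K$.
As $N\ge3$, there are natural surjections of complexes of $R_q$-modules
$$
\bigotimes_{i=1}^c\Bigl(k[t_i]/(t_i^2)\xrightarrow{t_i}k[t_i]/(t_i^3)\Bigr)\longrightarrow K\longrightarrow k,
$$
where the tensor product is over $k$ and each factor lies in degrees $-1,0$.
The composite is a quasi-isomorphism, so $k$ is a direct summand of $K$ in $\Db(R_q)$.
Therefore $Y\lten_{R_q}k$ has bounded cohomology, which means that $Y$ is a perfect complex.
\end{proof}

The next definition records how many restrictions are needed to pass between $\Db$ and $\Ds$.

\begin{dfn}
Let $e\ge1$.
A pair $(U,V)$ of objects of $\Db(R_q)$ is {\em $e$-good} if the following hold for all $j\ge0$ with $j+e<q$.
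\begin{enumerate}[(a)]
\item For every $g:\rho^jU\to\rho^jV$ in $\Ds$, the morphism $\rho^eg$ is in the image of $\alpha$.
\item For every $h:\rho^jU\to\rho^jV[1]$ in $\Db$ with $\alpha h=0$, one has $\rho^eh=0$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{good}
If $U,V\in\res^n_{\Db(R_q)}S$ and $i\ge n-c$, then $(U,V[i])$ is $9^n$-good.
\end{lem}

\begin{proof}
Being $e$-good is preserved by shifting both objects, and by finite direct sums and direct summands in each variable.
So the case $n=0$ follows from Lemma \ref{restrict}(1) and (2).
For $n\ge1$, each of $U,V$ is a summand of a finite sum of objects, each an extension of two objects of $\res_{\Db}^{n-1}S\cup(\res_{\Db}^{n-1}S)[-1]$.
These shifts lower $i$ by at most one.
It therefore suffices to prove that an extension of two $e$-good pairs in either one of the variables is $3e$-good.

Such an extension gives a long exact sequence of morphism groups in $\Db$,
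$$
H_1^0\to H^0\to H_2^0\xrightarrow{\delta}H_1^1\to H^1\to H_2^1,
$$
where the subscripts refer to the two $e$-good pairs and the superscripts to shifts of the second variable.
There is a corresponding sequence of groups $\widehat H$ in $\Ds$.
The sequences are compatible with $\alpha$ and $\rho$.
We keep the same names for elements and groups after restriction.

Let $g\in\widehat H^0$.
After applying $\rho^e$, its image in $\widehat H_2^0$ is $\alpha h_2$ for some $h_2\in H_2^0$, and $\alpha\delta h_2=0$.
After a second application, $\delta h_2=0$, so $h_2$ lifts to some $h\in H^0$.
Then $g-\alpha h$ comes from $\widehat H_1^0$, and lies in the image of $\alpha$ after a third application.
This proves (a).

Let $h\in H^1$ with $\alpha h=0$.
After applying $\rho^e$, its image in $H_2^1$ vanishes, so $h$ comes from some $h_1\in H_1^1$, and $\alpha h_1=\delta g_2$ with $g_2\in\widehat H_2^0$.
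After a second application, $g_2=\alpha h_2$ with $h_2\in H_2^0$.
After a third, $h_1-\delta h_2=0$, whence $h=0$.
This proves (b).
The same arguments apply if we start from any restriction $\rho^j$ of the pairs.
\end{proof}

Now we reach the main result of this section.

\begin{thm}\label{lower}
Let $q>2c\cdot9^c$.
Then over $R_q$ one has
$$
\s(S)\ge\min\bigl\{d,\ \max\{c,\lceil\log_2(d+1)\rceil\}\bigr\}.
$$
\end{thm}

\begin{proof}
By Proposition \ref{loglower}, it remains to prove $\s(S)\ge\min\{c,d\}$.
Put $e=9^c$.
For $n<c$ and $U,V\in\res_{\Db}^nS$, Lemma \ref{good} applies with $i=-1,0,1$, and gives the following.
\begin{enumerate}[(i)]
\item Every morphism $U\to V$ or $U\to V[1]$ in $\Ds$ lifts to $\Db$ after applying $\rho^e$.
\item Every morphism $U\to V$ in $\Db$ which vanishes in $\Ds$ is annihilated by $\rho^e$.
\end{enumerate}

First, suppose that $Y$ is a direct summand in $\Ds$ of some $W\in\res_{\Db}^nS$, where $n<c$.
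We show that $\rho^eY$ is isomorphic in $\Ds$ to an object of $\res_{\Db}^nS$.
By (i), the idempotent $\varepsilon$ of $\rho^eW$ with image $\rho^eY$ lifts to an endomorphism $h$ in $\Db$.
The algebra $S[h]$ is commutative and module-finite over the complete local ring $S$, so it is a finite product of local rings.
Hence $\varepsilon$ lifts along $S[h]\twoheadrightarrow S[\varepsilon]$ to an idempotent.
Idempotents split in the bounded derived category of an abelian category \cite{BS}, and the resulting summand of $\rho^eW$ is the desired object.

Next we claim that if $n<c$ and $Y\in\res^n_{\Ds(R_q)}S$, then $\rho^{(2n+1)e}Y$ is isomorphic in $\Ds$ to an object of $\res_{\Db}^nS$.
The case $n=0$ has just been proved.
For $n\ge1$, the object $Y$ is a summand of a finite sum of objects $\operatorname{cone}(g)[-1]$, where $g$ is a morphism $U\to V$ or $U\to V[1]$ with $U,V\in\res_{\Ds}^{n-1}S$.
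After applying $\rho^{(2n-1)e}$, we may assume by induction that all $U,V$ lie in $\res_{\Db}^{n-1}S$.
After applying $\rho^e$, all $g$ lift to $\Db$.
One more application of $\rho^e$ takes care of the summand, and the claim follows.

Finally, let $n<\min\{c,d\}$, and let $Y\in\res^nS$ be free on the punctured spectrum.
The $y_i$ act nilpotently on $Y$ in $\Ds$.
By the claim and (ii), the object $\rho^{(2n+2)e}Y$ is isomorphic in $\Ds$ to some $W\in\res_{\Db}^nS$ on which the $y_i$ act nilpotently in $\Db$.
All the restrictions used are defined, because $(2n+2)e\le2ce<q$.

Regard $W$ as a complex of $S$-modules.
Its cohomology has finite length.
Induction on $n$ shows that $k\lten_SW'$ has cohomology only in degrees $0,\dots,n$ for every $W'\in\res_{\Db}^nS$.
Thus the minimal $S$-free resolution of $W$ has length at most $n<d$.
The New Intersection Theorem gives $W=0$.
By Lemma \ref{restrict}(3) we get $Y=0$ in $\Ds(R_q)$, so that $Y$ is free.
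\end{proof}

As a consequence, we obtain the optimal form of \cite[Corollary 5.7]{T1}.

\begin{cor}
A nonfree maximal Cohen-Macaulay module $X$ over a Cohen-Macaulay local ring $R$ satisfies $\s(X)\le\dim\Sing R$.
For each $d\ge1$ there is such a module over a complete intersection $R$ with $\s(X)=\dim\Sing R=\dim R=d$.
\end{cor}

\begin{proof}
Since $\NF(X)\subseteq\Sing R$, the inequality follows from Theorem \ref{upper}.
For the example, take $c=d$ in Theorem \ref{lower}.
\end{proof}

\section{Upper bounds over complete intersections}

In this section, we show that the bound in Theorem \ref{lower} is within a constant of the worst possible case.
A Koszul complex on $d$ elements has only $d+1$ terms, but its tensor product with $X$ involves $d+1$ different shifts of $X$, and each shift costs a step.
We avoid this cost by using a cohomology operator to fold the terms into two adjacent degrees.

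Let $R=Q/(f_1,\dots,f_c)$ be a complete intersection of codimension $c\ge1$, and let $X$ be a nonfree maximal Cohen-Macaulay $R$-module.
Put $\R^n=\res^n_{\Ds(R)}X$.
We use the resolution of Shamash \cite{Sh} and Eisenbud \cite[\S7]{E}.
Let $G$ be a finite free resolution of $X$ over $Q$, and let $\Gamma$ be the graded $Q$-dual of the polynomial ring $Q[\chi_1,\dots,\chi_c]$ with $\deg\chi_i=2$.
Then $F=R\otimes_Q\Gamma\otimes_QG$ carries a differential which commutes with the $\chi_i$ and makes $F$ a free resolution of $X$ over $R$.

Define dg $R[\chi_1,\dots,\chi_c]$-modules by $M_0=F$ and
$$
M_i=\operatorname{cone}(\chi_i:M_{i-1}[-2]\to M_{i-1}).
$$
Each $\chi_i$ acts surjectively on the common kernel of $\chi_1,\dots,\chi_{i-1}$ in $F$.
Hence $M_c$ is quasi-isomorphic to a shift of the common kernel $R\otimes_QG$ of all the $\chi_i$, and is a perfect complex.
Let $r$ be the least integer such that $M_r$ is a perfect complex.
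Then $1\le r\le c$.
We put
$$
M=M_{r-1},\qquad\chi=\chi_r,\qquad P=R[\chi].
$$
In $\Ds(R)$, the object $M$ is nonzero and $\chi:M[-2]\to M$ is an isomorphism.

We say that a dg $P$-module $N$ has {\em width at most $b$} if it has a filtration $0=N_{-1}\subseteq N_0\subseteq\cdots\subseteq N_{b-1}=N$ by dg submodules such that $N_j/N_{j-1}$ is a finite direct sum of copies of $F[-j]$.
Being a Koszul complex on $\chi_1,\dots,\chi_{r-1}$ with coefficients in $F$, the dg module $M$ has width at most $r$.

\begin{dfn}
Let $\mathcal F[u,v]$ be the class of complexes of free $R$-modules of finite rank concentrated in degrees $u,\dots,v$.
For such a complex $C$, let $\Phi(C)$ be the dg $P$-submodule of $C\otimes_RP$ formed by the components of nonnegative degree.
For a dg $P$-module $N$, put $\Phi(C,N)=\Phi(C)\otimes_PN$.
\end{dfn}

\begin{rem}\label{phi}
\begin{enumerate}[(1)]
\item
The functor $\Phi$ is exact, and $\Phi(C)$ is free of finite rank as a graded $P$-module.
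Hence $\Phi(-,-)$ preserves short exact sequences in each variable.
\item
One has $\Phi(R[-i])\cong P[-w]$, where $w=i$ if $i\ge0$, and $w\in\{0,1\}$ is the residue of $i$ modulo $2$ if $i<0$.
Filter $C$ by the subcomplexes $C^{\ge i}$ of terms of degree at least $i$.
Lemma \ref{count}(3) and (4) then give
\begin{align*}
\Phi(C,F)\in\R^n&\quad\text{for }C\in\mathcal F[0,n],\\
\Phi(C,F)\in\R^l&\quad\text{for }C\in\mathcal F[2-2^l,1],\ l\ge1.
\end{align*}
\item
If $C$ is concentrated in degrees at most $1$, then $\Phi(C)\cong\Phi(C[2])$.
Indeed, $\chi:C\otimes_RP\to C[2]\otimes_RP$ is injective, and its cokernel $C[2]$ lies in negative degrees.
\end{enumerate}
\end{rem}

Shifting an object of $\R^l$ by $[-b]$ in the obvious way takes $l+b$ steps in all.
For folded complexes, the next lemma replaces this sum by a maximum.

\begin{lem}\label{shift}
Let $l\ge1$, $b\ge0$ and $C\in\mathcal F[2-2^l,1]$.
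\begin{enumerate}[\rm(1)]
\item There are $E,E'\in\mathcal F[2-2^l,b+1]$ and an exact sequence of dg $P$-modules
$$
0\to\Phi(C)[-b]\to\Phi(E')\to\Phi(E)\to0,
$$
which remains exact after tensoring over $P$ with any dg $P$-module.
\item One has $\Phi(C,F)[-b]\in\R^{\max\{l,b+1\}+2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $T=(C\otimes_RP)/\Phi(C)$.
This is a dg $P$-module, and as a complex of $R$-modules it lies in $\mathcal F[2-2^l,-1]$.
There is an exact sequence
$$
0\to T[-2]\otimes_RP\xrightarrow{\theta}T\otimes_RP\xrightarrow{\mu}T\to0,
$$
where $\theta(t\otimes p)=t\otimes\chi p-\chi t\otimes p$ and $\mu(t\otimes p)=pt$.
The natural chain map $C\to T$ induces $u:C\otimes_RP\to T\otimes_RP$, and $\mu u$ is the canonical surjection, whose kernel is $\Phi(C)$.
We therefore get an exact sequence
$$
0\to\Phi(C)\to(C\oplus T[-2])\otimes_RP\xrightarrow{(u,\theta)}T\otimes_RP\to0.
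$$
Shift it by $[-b]$ and take the components of nonnegative degree.
This leaves $\Phi(C)[-b]$ unchanged, and yields the required sequence with $E'=(C\oplus T[-2])[-b]$ and $E=T[-b]$.
It splits as a sequence of graded $P$-modules, since $\Phi(E)$ is free.

(2) For $D\in\{E,E'\}$ we have $D^{\ge2}\in\mathcal F[0,b+1]$ and $D/D^{\ge2}\in\mathcal F[2-2^l,1]$.
By Remark \ref{phi}, the object $\Phi(D,F)$ lies in $\R^{b+1}*\R^l\subseteq\R^{\max\{l,b+1\}+1}$.
Now apply (1).
\end{proof}

Next we replace $F$ by $M$.

\begin{prop}\label{six}
Let $m\ge r$ and $C\in\mathcal F[2-2^m,1]$.
Then $\Phi(C,M)\in\R^{m+6}$.
\end{prop}

\begin{proof}
Put $b=\lceil r/2\rceil$ and $l=m-b+1$.
Since $m\ge r\ge2b-1$, we have $l\ge b\ge1$.
We first show that
\begin{equation}\label{half}
\Phi(D,N)\in\R^{m+3}
\end{equation}
whenever $D\in\mathcal F[2-2^m,1]$ and $N$ has width at most $b$.

Cut $D$ into $2^{b-1}$ consecutive pieces $D_0,D_1,\dots$, starting from the top degree, each occupying $2^l$ degrees.
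Each $D_i$ is obtained from a complex in $\mathcal F[2-2^l,1]$ by the even shift $[2^li]$.
By Remark \ref{phi}(3) and Lemma \ref{shift}(2), we have $\Phi(D_i,F)[-j]\in\R^{l+2}$ for $0\le j<b$.
Give $\Phi(D)\otimes_PN$ the tensor product of the filtrations of $\Phi(D)$ and $N$.
Its $t$th subquotient is a direct sum of copies of the complexes $\Phi(D_i,F)[-j]$ with $i+j=t$, and so lies in $\R^{l+2}$.
There are $2^{b-1}+b-1\le2^b$ subquotients.
Lemma \ref{count}(1) gives $\Phi(D,N)\in\R^{l+2+b}=\R^{m+3}$, which is \eqref{half}.

Cutting the filtration of $M$ in the middle gives an exact sequence
$$
0\to N'\to M\to N[-b]\to0,
$$
where $N'$ has width at most $b$ and $N$ has width at most $r-b\le b$.
Take $E,E'$ as in Lemma \ref{shift}(1), applied to $C$ and $b$ with $m$ in place of $l$, and let $D\in\{E,E'\}$.
By \eqref{half}, the object $\Phi(D/D^{\ge2},N)$ lies in $\R^{m+3}$.
The complex $\Phi(D^{\ge2},N)=D^{\ge2}\otimes_RN$ has a filtration whose $j$th subquotient, for $0\le j<r-b$, is a direct sum of copies of $D^{\ge2}[-j]\otimes_RF\in\R^{b+1+j}$.
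By Lemma \ref{count}(2), it lies in $\R^{r+1}\subseteq\R^{m+3}$.
Therefore $\Phi(E,N)$ and $\Phi(E',N)$ lie in $\R^{m+4}$, and Lemma \ref{shift}(1) shows that $\Phi(C,N)[-b]\in\R^{m+5}$.
As $\Phi(C,N')\in\R^{m+3}$ by \eqref{half}, we conclude that $\Phi(C,M)\in\R^{m+6}$.
\end{proof}

Applying these estimates to a Koszul complex, we obtain the upper bounds.

\begin{thm}\label{ciupper}
Let $X$ be a nonfree maximal Cohen-Macaulay module over a complete intersection of codimension $c\ge1$, and put $d=\dim\NF(X)$.
Then
$$
\s(X)\le\max\{c,\lceil\log_2(d+1)\rceil\}+6.
$$
If $c=1$, then $\s(X)\le\lceil\log_2(d+1)\rceil$.
\end{thm}

\begin{proof}
If $d=0$, then $\s(X)=0$, so let $d\ge1$.
Choose $x_1,\dots,x_d\in\m$ with $\NF(X)\cap V(x_1,\dots,x_d)=\{\m\}$.
Let $K$ be their Koszul complex, shifted into degrees $1-d,\dots,1$.
Put $m=\max\{c,\lceil\log_2(d+1)\rceil\}$, so that $K\in\mathcal F[2-2^m,1]$.

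The inclusion $\Phi(K)\subseteq K\otimes_RP$ induces a chain map $\Phi(K,M)\to K\otimes_RM$, compatible with the filtrations by the $K^{\ge i}$.
On each subquotient it is, up to shift, a direct sum of maps $\chi^a:M[-2a]\to M$.
Hence it is an isomorphism in $\Ds(R)$.

The complex $k\lten_R(K\otimes_RM)$ is a direct sum of $2^d$ shifts of $k\lten_RM$, so $K\otimes_RM$ is not a perfect complex.
Its localization at any prime $\p\ne\m$ is a perfect complex, because either $X_\p$ is free or $K_\p$ is contractible.
Let $Y$ be a maximal Cohen-Macaulay module isomorphic to $K\otimes_RM$ in $\Ds(R)$.
Since a maximal Cohen-Macaulay module of finite projective dimension is free, we have $\NF(Y)=\{\m\}$.
Proposition \ref{six} and Lemma \ref{translate} give $\step(X,Y)\le m+6$.

If $c=1$, then $M=F$ and $m=\lceil\log_2(d+1)\rceil$.
In this case Remark \ref{phi}(2) gives $\step(X,Y)\le m$.
\end{proof}

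Putting the results together, we arrive at Theorem C.

\begin{cor}\label{final}
For all $c,d\ge1$ one has $\lambda(c,d)\le\s(c,d)\le\lambda(c,d)+6$.
The first inequality is an equality if $c=1$ or $c\ge d$.
\end{cor}

\begin{proof}
The lower bound is Theorem \ref{lower}.
The upper bound follows from Theorems \ref{upper} and \ref{ciupper}.
Since $\lambda(1,d)=\lceil\log_2(d+1)\rceil$, and $\lambda(c,d)=d$ for $c\ge d$, the same two theorems give the equalities.
\end{proof}

\end{document}
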